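\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Zariski Decompositions of Generalized Pairs]{On the Existence of Zariski Decompositions \\ of Generalized Pairs with Arbitrary Nef Part}
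\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,B)$ be a projective klt pair with rational boundary and let $M$ be a nef $\R$-divisor on $X$ which is not necessarily NQC. We show in every dimension that if $K_X+B+tM$ is pseudo-effective for some $t$, then for all large $t$ it admits birationally a Zariski decomposition, whose negative part is rational and independent of $t$. We also show that, for all $t$ outside a countable set, every $(K_X+B+tM)$-MMP with scaling of an ample divisor terminates up to $(K_X+B)$-flops. The first statement fails for log canonical pairs, even when $K_X+B+tM$ is big.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Generalized pairs were introduced by Birkar and Zhang \cite{BZ16}, after the study of polarized pairs by Birkar and Hu \cite{BH14}. The existence of their minimal models has mostly been investigated under the NQC condition of Han and Li \cite{HL22}, which requires the nef part to be a non-negative combination of nef $\Q$-Cartier divisors. Under this condition, Tsakanikas and Xie proved that a log canonical generalized pair has a minimal model exactly when it admits birationally a Nakayama-Zariski decomposition with NQC positive part. They also reduced the existence of minimal models to the case of smooth varieties \cite[Theorems B and I]{TX24}. For projective generalized pairs with rational coefficients, the existence of minimal models has recently been established by OpenAI \cite{OAI26}. Hacon and Wang \cite{HW26} have since proved termination with scaling for K\"ahler klt pairs with rational boundary.

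The NQC condition is a real restriction. It fails, for instance, on the irrational boundary rays of the nef cone of an abelian surface. Without it the MMP with scaling need not terminate (see Remark \ref{rem:noMM}), so the natural object to look for is the Zariski decomposition. In arbitrary dimension, the existence results for it that we know of assume either the NQC condition or bigness; see \cite{BH14} and \cite[Lemma 4.4]{BZ16} for the latter. Our main result assumes neither.

\begin{thmA}[= Theorem \ref{thm:large}]\label{A}
Let $(X,B)$ be a projective klt pair, where $B$ is a $\Q$-divisor, and let $M$ be a nef $\R$-Cartier $\R$-divisor on $X$. Assume that $K_X+B+tM$ is pseudo-effective for some $t\geq0$. Then there exist a number $t_0$, a resolution $p\colon Y\to X$ and an effective $\Q$-divisor $N$ on $Y$ such that for every $t\geq t_0$,
\[ N_\sigma\big(p^*(K_X+B+tM)\big)=N \quad\text{and}\quad p^*(K_X+B+tM)-N \ \text{ is nef}. \]
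\end{thmA}

If $M$ is NQC and $t$ is large, then the bound on the length of extremal rays forces every step of a $(K_X+B+tM)$-MMP to be $M$-trivial. For general $M$ no such range of $t$ exists, because $M$ may take arbitrarily small positive values on extremal curves. Theorem \ref{A} says that the Zariski decomposition nevertheless behaves as if it did.

Our second result concerns the whole pseudo-effective range. Set
\[ \tau:=\inf\{t\geq0\mid K_X+B+tM \text{ is pseudo-effective}\}. \]
For a divisorial valuation $v$, let $\sigma_v(t)$ be the asymptotic multiplicity of $K_X+B+tM$ along $v$. Let $\T$ be the set of all $t>\tau$ at which at least one of the uncountably many functions $\sigma_v$ is not differentiable.

\begin{thmA}[= Theorem \ref{thm:generic}]\label{B}
In the setting of Theorem \ref{A}, assume that $X$ is $\Q$-factorial. Then $\T$ is countable, bounded, and closed in $(\tau,\infty)$. For every connected component $I$ of $(\tau,\infty)\setminus\T$ there is a partial $(K_X+B)$-MMP $X\dashrightarrow X_I$ with the following properties.
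\begin{enumerate}[\normalfont(i)]
\item Every $\sigma_v$ is affine on $I$. Its constant term is the log discrepancy of $v$ with respect to $(X_I,B_I)$ minus the one with respect to $(X,B)$.
\item Let $t\in I$ and let $X\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots$ be an infinite $(K_X+B+tM)$-MMP with scaling of an ample divisor. Then the Cartier indices of $K_{X_i}+B_i$ are bounded. For $i\gg0$ the pair $(X_i,B_i)$ is crepant to $(X_I,B_I)$, and $X_i\dashrightarrow X_{i+1}$ is a $(K_{X_i}+B_i)$-flop.
\end{enumerate}
\end{thmA}

\begin{corA}[= Corollary \ref{cor:finite}]\label{C}
In the setting of Theorem \ref{B}, let $t\geq\tau$. If $\T\cap(t,\infty)$ is finite, then $K_X+B+tM$ admits birationally a Nakayama-Zariski decomposition with nef positive part. This holds for every $M$ and every $t\geq\tau$ if the number of steps of a $(K_X+B)$-MMP starting from $X$ is bounded.
\end{corA}

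We do not prove that $\T$ is always finite. Our results therefore fall short of a Zariski decomposition for every pseudo-effective klt generalized pair. For rational boundaries, Corollary \ref{C} reduces this to a termination statement for usual pairs. For log canonical pairs, on the other hand, the answer is negative.

\begin{thmA}[= Theorem \ref{thm:lc}]\label{D}
There exist a smooth projective fourfold $X$, a reduced simple normal crossing divisor $B$ and a nef $\R$-divisor $M$ on $X$ with the following property. For every $t>0$ the divisor $K_X+B+tM$ is big and does not admit birationally a Nakayama-Zariski decomposition with nef positive part.
\end{thmA}

We conclude the introduction with some comments on the proofs. We bound Cartier indices by an argument due to OpenAI, which we learned from \cite{HW26}. If the indices are unbounded along a sequence of models, then valuations of bounded log discrepancy produce uncountably many limits of discrepancies, so it suffices to show that these limits form a countable set. In \cite{HW26} this is possible because the discrepancies converge to asymptotic multiplicities of a divisor with rational coefficients. Here the discrepancies of $K_X+B$ are instead governed by \emph{derivatives} of the asymptotic multiplicities of $K_X+B+tM$. We control them in two ways. As $t\to\infty$ the relevant multiplier ideals form an ascending chain. For finite $t$ we combine convexity with a compactness property of bounded valuations, adapted from \cite{HW26}. Bounded indices then force the models to be crepant to each other. Theorem \ref{thm:OAI} is the only recent result that we use, and Theorem \ref{D} does not depend on it.

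\section{Preliminaries}

We work over $\C$. Varieties are normal, projective and of dimension $n\geq2$ unless stated otherwise; for curves, Theorems \ref{A} and \ref{B} are trivial.

By a \emph{valuation} we mean $v=k\ord_E$, where $E$ is a prime divisor over $X$ and $k$ is a positive integer. We denote the set of valuations by $\V$. The log discrepancy of $v$ is $\ld_{X,B}(v):=k\big(1+a(E,X,B)\big)$, and we put $\ld_X:=\ld_{X,0}$. If $N$ is an $\R$-Cartier divisor on a birational model of $X$, then $v(N)$ is its order along $v$. Canonical divisors on birational models are chosen compatibly.

\subsection{Nakayama-Zariski decomposition}

For a big $\R$-Cartier divisor $G$ on $X$ set
\[ \sigma_v(G):=\inf\{v(\Gamma)\mid 0\leq\Gamma\sim_\R G\}. \]
For pseudo-effective $G$ set $\sigma_v(G):=\sup_{y>0}\sigma_v(G+yA)$, where $A$ is ample. If $X$ is smooth, then $N_\sigma(G):=\sum_Q\sigma_Q(G)Q$, where $Q$ runs over the prime divisors on $X$. We use the following facts from \cite[Chapter III]{Nak04}.
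\begin{enumerate}[(a)]
\item The function $\sigma_v$ depends only on the numerical class. It is homogeneous, convex and lower semicontinuous on the pseudo-effective cone, and invariant under birational pullback. Moreover, $\sigma_v(G+P)\leq\sigma_v(G)$ if $P$ is nef.
\item The sum $N_\sigma(G)$ is finite, and $N_\sigma(G-F)=N_\sigma(G)-F$ if $0\leq F\leq N_\sigma(G)$.
\item We have $\sigma_v(G)\geq v(N_\sigma(G))$. The divisor $G$ is nef if and only if $\sigma_v(G)=0$ for all $v$.
\end{enumerate}
We say that $G$ \emph{admits birationally a Nakayama-Zariski decomposition with nef positive part} if $p^*G-N_\sigma(p^*G)$ is nef for some resolution $p\colon Y\to X$.

\begin{lem}\label{lem:ZD}
A pseudo-effective divisor $G$ admits such a decomposition if and only if there are a resolution $p\colon Y\to X$ and an $\R$-divisor $N$ on $Y$ with $\sigma_v(G)=v(N)$ for all $v\in\V$. In this case $N=N_\sigma(p^*G)$ and $p^*G-N$ is nef.
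\end{lem}

\begin{proof}
Suppose that $\sigma_v(G)=v(N)$ for all $v$. Applying (b) on each higher model gives $\sigma_v(p^*G-N)=0$, so $p^*G-N$ is nef by (c). Conversely, if $p^*G-N_\sigma(p^*G)$ is nef, then $\sigma_v(G)\leq v(N_\sigma(p^*G))$ by (a), and equality holds by (c).
\end{proof}

\begin{lem}\label{lem:support}
Let $X\dashrightarrow X'$ be a birational contraction of $\Q$-factorial varieties, resolved by $p\colon Y\to X$ and $q\colon Y\to X'$. Let $G$ be a big divisor on $X$ with pushforward $G'$. Then
\[ \sigma_v(G)\geq v(p^*G-q^*G'). \]
Equality holds if $G'$ is nef and $p^*G\geq q^*G'$.
\end{lem}

\begin{proof}
If $0\leq\Gamma\sim_\R G$, then $p^*\Gamma=q^*\Gamma'+(p^*G-q^*G')$ with $\Gamma'\geq0$, which gives the inequality. The last claim follows from (a).
\end{proof}

\subsection{Models and the MMP with scaling}

In this subsection $(X,B)$ is a $\Q$-factorial klt pair, $D:=K_X+B$, and $H$ is an ample $\R$-divisor such that $D+H$ is big. Primes denote pushforwards.

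\begin{dfn}
An \emph{$H$-model} is a birational contraction $X\dashrightarrow X'$ to a $\Q$-factorial variety such that $D'+H'$ is nef and $p^*(D+H)\geq q^*(D'+H')$ on a common resolution. For such a model we set
\[ \varphi_{X'}(v):=v(p^*D-q^*D')=\ld_{X',B'}(v)-\ld_{X,B}(v), \qquad \mu_{X'}(v):=v(q^*H'-p^*H). \]
\end{dfn}

The Negativity lemma gives $\mu_{X'}\geq0$, and by definition $\varphi_{X'}\geq\mu_{X'}$. In particular $(X',B')$ is klt. By Lemma \ref{lem:support}, whenever $D+\lambda H$ is big we have
\begin{equation}\label{eq:support}
\sigma_v(D+\lambda H)\geq\varphi_{X'}(v)-\lambda\mu_{X'}(v),
\end{equation}
with equality if $X'$ is also a $\lambda H$-model, for example when $\lambda=1$.

\begin{lem}\label{lem:continue}
Let $X'$ be an $H$-model. Let $H_0$ be an ample $\R$-divisor such that $H-H_0$ is ample and $D+H_0$ is big. Then a finite sequence of flips and divisorial contractions leads from $X'$ to an $H_0$-model. For each step $X^{(1)}\dashrightarrow X^{(2)}$, with extremal ray $R$, the following hold.
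\begin{enumerate}[\normalfont(i)]
\item There is a divisor $H_1$ on the segment $[H_0,H]$ such that $X^{(1)}$ and $X^{(2)}$ are both $H_1$-models. The ray $R$ is $(D+H_1)$-trivial and $(D+H_0)$-negative.
\item If $R$ is $D$-trivial, then $\varphi_{X^{(1)}}=\varphi_{X^{(2)}}$. Otherwise $\varphi_{X^{(1)}}(v)\neq\varphi_{X^{(2)}}(v)$ for every $v$ whose center lies in the exceptional locus of the contraction of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose effective divisors $\Delta\sim_\R H_0$ and $C\sim_\R H-H_0$ such that $(X,B+\Delta+C)$ is klt. Then $(X',B'+\Delta'+C')$ is klt and $\Delta'$ is big. By \cite[Corollary 1.4.2]{BCHM10}, the $(D'+\Delta')$-MMP with scaling of $C'$ exists and terminates. For $H_1\in[H_0,H]$ the divisor $H-H_1$ is nef, so $X\dashrightarrow X'$ is $(D+H_1)$-non-positive by the Negativity lemma. This gives (i) and shows that the last model is an $H_0$-model.

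For (ii), choose $c\in\R$ such that $D-c(D+H_0)$ is trivial on $R$. This divisor is then pulled back from the base of the contraction. Hence the step changes the pullback of $D$ by $c$ times the change of the pullback of $D+H_0$. The latter change has positive order along every valuation centered in the exceptional locus, by \cite[Lemma 3.38]{KM98}.
\end{proof}

\begin{rem}\label{rem:exist}
The variety $X$ is an $sH$-model for $s\gg0$. Applying Lemma \ref{lem:continue} to $sH$ and $H$, we obtain a partial $D$-MMP which ends with an $H$-model and passes through a $\lambda H$-model for every $\lambda\geq1$.
\end{rem}

\subsection{Valuations on klt singularities}

The following result is due to OpenAI. We quote it from \cite[Theorem 4.1]{HW26}. In it, divisorial valuations are allowed to be positive real multiples of $\ord_E$.

\begin{thm}\label{thm:OAI}
Let $(V_i,o_i)$ be a sequence of algebraic Gorenstein klt germs of a fixed dimension $n\geq2$. Suppose that a finite cyclic group $G_i$ acts on an affine representative of $V_i$, fixes $o_i$, and admits a semi-invariant generator of the canonical sheaf. Let $\gamma_i\in G_i$. After passing to a subsequence, there are a constant $C$, a positive integer $l$ and divisorial valuations $w_i$ centered at $o_i$ such that $\ld_{V_i}(w_i)\leq C$ and
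\[ w_i(h)\equiv l\theta \pmod\Z \]
for every nonzero semi-invariant rational function $h$ whose character takes the value $e^{2\pi\sqrt{-1}\theta}$ at $\gamma_i$.
\end{thm}

We use it in the following form, as in \cite{HW26}.

\begin{lem}\label{lem:sector}
Let $X_i$ be $\Q$-factorial klt varieties of dimension $n$ with closed points $x_i$. Let $L_i$ be a Weil divisor on $X_i$ of Cartier index $r_i$ at $x_i$, and let $a_i\in\Z$. After passing to a subsequence, there are a constant $C$, a positive integer $l$ and valuations $v_i$ centered at $x_i$ such that
\[ \ld_{X_i}(v_i)\leq C \quad\text{and}\quad v_i(L_i)\equiv l a_i/r_i \pmod\Z. \]
In particular, there is a constant $C_n$ such that every closed point of a $\Q$-factorial klt $n$-fold is the center of a valuation of log discrepancy at most $C_n$.
\end{lem}

\begin{proof}
Let $\Lambda_i$ be the finite subgroup of the local class group at $x_i$ generated by $K_{X_i}$ and $L_i$. Write $\Lambda_i$ as a sum of cyclic groups and extract the corresponding roots of local equations. This gives a Galois cover $V_i$ of a neighborhood of $x_i$, \'etale in codimension one, whose group is dual to $\Lambda_i$. Regular eigenfunctions with non-trivial character vanish over $x_i$, so there is a single point $o_i$ above $x_i$.

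The germ $(V_i,o_i)$ is Gorenstein klt and has a semi-invariant canonical generator. The pullback of $L_i$ is the divisor of a semi-invariant function $h_i$ whose character has order $r_i$. Choose $\gamma_i$ on which this character equals $e^{2\pi\sqrt{-1}a_i/r_i}$, and apply Theorem \ref{thm:OAI} to the group generated by $\gamma_i$. The restriction $v_i$ of $w_i$ to $\C(X_i)$ takes integer values. It satisfies $v_i(L_i)=w_i(h_i)$ and $\ld_{X_i}(v_i)=\ld_{V_i}(w_i)$; see \cite[Proposition 5.20]{KM98}. The last claim follows by contradiction from the case $L_i=0$.
\end{proof}

By \cite[Corollary 1.4]{Lan26} one may take $C_n=n$, but we do not need this.

\section{Asymptotic multiplicities along bounded valuations}

\begin{conv}
In Sections 3, 4 and 5, $(X,B)$ is a $\Q$-factorial klt pair with rational boundary and $D:=K_X+B$. The divisor $M$ is nef with $\tau<\infty$, and $A$ is an ample $\R$-divisor. We fix a log resolution $f\colon W\to X$ of $(X,B)$ and a number $\varepsilon>0$ with $\ld_{X,B}\geq\varepsilon\ld_W$. We set
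\[ \V_C:=\{v\in\V\mid\ld_W(v)\leq C\}, \qquad \sigma_v(t):=\sigma_v(D+tM)\quad(t\geq\tau). \]
Each function $\sigma_v(t)$ is non-negative, non-increasing and convex.
\end{conv}

The ideals in the next lemma are the diminished multiplier ideals of \cite{Hac04,Leh14}. We include their construction for real classes.

\begin{lem}\label{lem:ideals}
For every pseudo-effective divisor $G$ on $X$ and every integer $m\geq1$ there are a nonzero ideal $\J_m(G)\subseteq\OO_W$ and a number $y_m(G)>0$ with the following properties.
\begin{enumerate}[\normalfont(i)]
\item For all $v\in\V$ and $0\leq y\leq y_m(G)$,
\[ v(\J_m(G))\leq m\,\sigma_v(G+yA)\leq v(\J_m(G))+\ld_W(v). \]
\item If $P$ is nef, then $\J_m(G)\subseteq\J_m(G+P)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a big $\Q$-divisor $L$ on $W$, the asymptotic multiplier ideal $\J(m\|L\|)$ satisfies
\begin{equation}\label{eq:mult}
v\big(\J(m\|L\|)\big)\leq m\,\sigma_v(L)\leq v\big(\J(m\|L\|)\big)+\ld_W(v).
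\end{equation}
The first inequality follows from subadditivity and the second from the definition; see \cite[Chapter 11]{Laz04}. Moreover, $\J(m\|L\|)\subseteq\J(m\|L'\|)$ if $L'-L$ is ample.

Let $\mathcal L$ be the set of $\Q$-divisors $L$ such that $L-f^*G$ is ample, and fix $L_1\in\mathcal L$. By Nadel vanishing and Castelnuovo-Mumford regularity, there is a line bundle $\Theta$ such that $\Theta\otimes\J(m\|L\|)$ is globally generated for all $L\in\mathcal L$ with $L_1-L$ ample. Among these choose $L_0$ minimizing $h^0(\Theta\otimes\J(m\|L_0\|))$.

Any two elements of $\mathcal L$ exceed a third one by ample divisors. Therefore $\J_m(G):=\J(m\|L_0\|)$ is the smallest of all the ideals $\J(m\|L\|)$ with $L\in\mathcal L$, and it is attained by all $L\in\mathcal L$ sufficiently close to $f^*G$. This implies (ii). Letting $L$ tend to $f^*G$ in \eqref{eq:mult} gives the second inequality in (i). For small $y$ the divisor $L_0-f^*(G+yA)$ is ample, so $\sigma_v(G+yA)\geq\sigma_v(L_0)$. This gives the first inequality.
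\end{proof}

The tower of models used below is taken from \cite[Section 3]{HW26}. We apply it to all $t$ at once, so that the limits are convex functions rather than numbers.

\begin{lem}\label{lem:compact}
There is a countable set $\mathcal H$ of functions on $(\tau,\infty)$, each a finite sum of functions of the form $\sigma_v$, with the following property. Every sequence $v_i\in\V_C$ has a subsequence for which there is $h\in\mathcal H$ such that
\begin{equation}\label{eq:conv}
\sigma_{v_i}(D+t_iM+y_iA)\longrightarrow h(t) \quad\text{whenever } t_i\to t>\tau,\ y_i\geq0,\ y_i\to0.
\end{equation}
In particular, $\sigma_v\in\mathcal H$ for every $v\in\V$.
\end{lem}

\begin{proof}
Consider the countably many ideals $\J_{m,t}:=\J_m(D+tM)$ with $t>\tau$ rational. Choose a tower of smooth birational models
\[ W=W_0\leftarrow W_1\leftarrow W_2\leftarrow\cdots \]
such that each $\J_{m,t}$ becomes invertible on some $W_k$. Let $\mathcal Q_k$ be the finite set of prime divisors $Q$ on $W_k$ with $\sigma_Q(\tau)>0$. By Lemma \ref{lem:ideals}(i), every divisorial component of $\J_{m,t}\OO_{W_k}$ lies in $\mathcal Q_k$. Let $\mathcal H$ consist of the functions $\sum_{Q\in\mathcal Q_k}c_Q\sigma_Q$ with $k\geq0$ and $c_Q\in\Z_{\geq0}$.

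The integers $v_i(K_{W_k/W})$ lie in $[0,C]$ and are non-decreasing in $k$. After passing to a diagonal subsequence, for each $k$ they are eventually equal to some $b_k$. Choose $k_0$ with $b_k=b_{k_0}$ for all $k\geq k_0$. The integers $v_i(Q)$ with $Q\in\mathcal Q_{k_0}$ are bounded, since $\ld_{W_{k_0}}(v_i)\leq C$. We may thus assume that $v_i(Q)=c_Q$ for all $i$. Set $h:=\sum c_Q\sigma_Q$.

Fix $(m,t)$ and choose $k\geq k_0$ such that $\J_{m,t}$ is invertible on $W_k$. For $i\gg0$ we have $v_i(K_{W_k/W_{k_0}})=0$. Hence $W_k\to W_{k_0}$ is an isomorphism at the generic point of the center of $v_i$, and $\J_{m,t}\OO_{W_{k_0}}$ is invertible there. It follows that
\[ v_i(\J_{m,t})=\sum c_Q\ord_Q(\J_{m,t}) \quad\text{for } i\gg0. \]
By Lemma \ref{lem:ideals}(i), for $i\gg0$ we obtain
\[ |\sigma_{v_i}(t)-h(t)|\leq\frac1m\Big(C+\sum c_Q\ld_W(Q)\Big). \]
Thus $\sigma_{v_i}(t)\to h(t)$ for all rational $t>\tau$.

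Now let $t_i\to t$ and $y_i\to0$ be as in \eqref{eq:conv}, and choose rational numbers $t',t''$ with $\tau<t'<t<t''$. For each $m$ and all $i\gg0$, Lemma \ref{lem:ideals}(i) gives
\[ \sigma_{v_i}(t')\geq\sigma_{v_i}(D+t_iM+y_iA)\geq\sigma_{v_i}(D+t''M+y_iA)\geq\sigma_{v_i}(t'')-C/m. \]
The function $h$ is convex, hence continuous, so \eqref{eq:conv} follows. For the last claim take a constant sequence.
\end{proof}

\section{Proof of Theorem \ref{A} and an application}

We first give a criterion for a family of $H$-models to be crepant to each other. It will be used for both Theorem \ref{A} and Theorem \ref{B}.

\begin{dfn}
A \emph{region} is a set of the form
\[ \U=\{(t,y)\mid t\in I,\ 0<y<\eta(t)\}, \]
where $I\subseteq(\tau,\infty)$ is a non-empty open interval and $\eta\colon I\to\R_{>0}$ is non-increasing. A \emph{$\U$-model} is a $(tM+yA)$-model for some $(t,y)\in\U$.
\end{dfn}

If $(t,y)\in\U$, then $(t',y')\in\U$ for all $t'\in I$ with $t'\leq t$ and all $0<y'\leq y$.

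\begin{prop}\label{prop:stable}
Let $\U_1\supseteq\U_2\supseteq\cdots$ be regions and let $\varphi\colon\V\to\R$ be a function. Assume that for every $C$:
\begin{enumerate}[\normalfont(a)]
\item the supremum of $|\varphi_{X'}(v)-\varphi(v)|$ over all $\U_k$-models $X'$ and all $v\in\V_C$ tends to $0$ as $k\to\infty$;
\item the closure of $\varphi(\V_C)$ in $\R$ is countable.
\end{enumerate}
Then there are positive integers $k$ and $r$ such that every $\U_k$-model $X'$ satisfies $\varphi_{X'}=\varphi$ and $rD'$ is Cartier. Moreover, on the interval of $\U_k$ each function $\sigma_v$ is affine with constant term $\varphi(v)$.
\end{prop}

\begin{proof}
\emph{Step 1: The Cartier indices are bounded.} This step follows the argument of OpenAI presented in \cite[Subsection 1.1]{HW26}. Choose $d\geq1$ such that $dD$ is Cartier.

Suppose that there are no $k$ and $r$ such that $rD'$ is Cartier on all $\U_k$-models. Then for each $i$ there are a $\U_i$-model $X_i$ and a closed point $x_i\in X_i$ at which $L_i:=d(K_{X_i}+B_i)$ has Cartier index $r_i\geq i$. Fix $\alpha\in[0,1)$ and apply Lemma \ref{lem:sector} with $a_i:=\lfloor\alpha r_i\rfloor$. Along a subsequence we obtain $C$, $l$ and valuations $v_i$ with
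\begin{equation}\label{eq:bounded}
\varepsilon\ld_W(v_i)\leq\ld_{X,B}(v_i)\leq\ld_{X_i,B_i}(v_i)\leq\ld_{X_i}(v_i)\leq C
\end{equation}
and
\[ d\,\varphi_{X_i}(v_i)=v_i(dD)-v_i(L_i)\equiv-la_i/r_i\pmod\Z. \]
Since $0\leq\varphi_{X_i}(v_i)\leq C$, we may assume that $\varphi_{X_i}(v_i)$ converges to a number $e$. By (a), $e$ lies in the set $\mathcal E:=\bigcup_{j\geq1}\overline{\varphi(\V_j)}$. This set does not depend on $\alpha$, and it is countable by (b). In the limit we get $l\alpha\equiv-de\pmod\Z$. Only countably many $\alpha$ satisfy such a congruence for some $l\geq1$ and some $e\in\mathcal E$, a contradiction.

We may therefore fix $k$ and $r$ as required, with $d$ dividing $r$. Then $r\varphi_{X'}$ takes integer values for every $\U_k$-model $X'$. By (a) we may increase $k$ so that
\begin{equation}\label{eq:close}
|\varphi_{X'}(v)-\varphi(v)|<\frac1{2r} \quad\text{for all $\U_k$-models $X'$ and all } v\in\V_{C_n/\varepsilon}.
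\end{equation}
Write $\U:=\U_k$ and let $I$ be its interval.

\medskip

\emph{Step 2: Every step as in Lemma \ref{lem:continue} between two $\U$-models is $D$-trivial.} Let $X^{(1)}\dashrightarrow X^{(2)}$ be such a step and suppose that it is not $D$-trivial. Choose a closed point in the exceptional locus of the contraction. By Lemma \ref{lem:sector} it is the center of a valuation $v$ with $\ld_{X^{(1)}}(v)\leq C_n$. As in \eqref{eq:bounded}, we have $v\in\V_{C_n/\varepsilon}$. By Lemma \ref{lem:continue}(ii), the numbers $\varphi_{X^{(1)}}(v)$ and $\varphi_{X^{(2)}}(v)$ are distinct elements of $\frac1r\Z$. This contradicts \eqref{eq:close}.

\medskip

\emph{Step 3: For $H=tM+yA$ with $(t,y)\in\U$, all $H$-models $X'$ have the same function $\varphi_{X'}$.} Choose $\lambda<1$ with $\lambda t\in I$, and apply Lemma \ref{lem:continue} to $X'$ with $H_0=\lambda H$. All the models that occur are $\U$-models. The ray of any step would be $D$-trivial by Step 2, and $(D+\lambda_1H)$-trivial for some $\lambda_1>0$. It would then be $H$-trivial, so it could not be $(D+\lambda H)$-negative. Hence there are no steps, and $X'$ is also a $\lambda H$-model. The equality case of \eqref{eq:support}, for $\lambda$ and for $1$, gives
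\begin{equation}\label{eq:ray}
\sigma_v(D+\lambda H)-\varphi_{X'}(v)=\lambda\big(\sigma_v(D+H)-\varphi_{X'}(v)\big).
\end{equation}
So $\varphi_{X'}$ is determined by $H$.

\medskip

\emph{Step 4: Conclusion.} Let $X'$ and $X''$ be models for the points $(t',y')$ and $(t'',y'')$ of $\U$. Set $t:=\min\{t',t''\}$ and choose $0<y<\min\{y',y''\}$. The segments from the two given points to $(t,y)$ lie in $\U$. By Lemma \ref{lem:continue} and Step 2, we can pass from each of $X'$ and $X''$ to a $(tM+yA)$-model without changing its function $\varphi_{X'}$ or $\varphi_{X''}$. Step 3 then gives $\varphi_{X'}=\varphi_{X''}$.

Since the regions are nested and each has a model by Remark \ref{rem:exist}, condition (a) shows that this common function is $\varphi$. Finally, letting $y\to0$ in \eqref{eq:ray} shows that $(\sigma_v(t)-\varphi(v))/t$ is constant on $I$.
\end{proof}

The next theorem implies Theorem \ref{A}, after replacing $X$ by a small $\Q$-factorialization.

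\begin{thm}\label{thm:large}
There exist $t_0\geq\tau$ and a partial $D$-MMP $X\dashrightarrow X'$ with the following property. Let $p\colon Y\to X$ and $q\colon Y\to X'$ be a common resolution, and set $N:=p^*D-q^*D'\geq0$. Then for every $t\geq t_0$,
\[ N_\sigma\big(p^*(D+tM)\big)=N \quad\text{and}\quad q^*D'+t\,p^*M \ \text{ is nef}. \]
\end{thm}

\begin{proof}
Set $\varphi(v):=\lim_{t\to\infty}\sigma_v(t)$. For fixed $m$, the ideals $\J_m(D+tM)$ increase with $t$ by Lemma \ref{lem:ideals}(ii). Since $W$ is Noetherian, they stabilize. Choose integers $\tau<T_1<T_2<\cdots$ and ideals $\J_m$ such that $\J_m(D+tM)=\J_m$ for $t\geq T_m$. For $t\geq T_m$ we have
\begin{equation}\label{eq:infty}
v(\J_m)\leq m\varphi(v)\leq m\,\sigma_v(t)\leq v(\J_m)+\ld_W(v).
\end{equation}

We check the hypotheses of Proposition \ref{prop:stable}, beginning with (b). Let $v_i\in\V_C$, and pass to a subsequence with limit $h\in\mathcal H$ as in Lemma \ref{lem:compact}. By \eqref{eq:infty} we have $|\varphi(v_i)-\sigma_{v_i}(T_m)|\leq C/m$, and $\sigma_{v_i}(T_m)\to h(T_m)$. Hence $\varphi(v_i)\to\lim_{t\to\infty}h(t)$. As $\mathcal H$ is countable, (b) holds.

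Let $\U_k$ be the region with interval $(2T_k,\infty)$ and
\[ \eta_k(t):=\min\big\{y_m(D+jM)\ \big|\ m\leq k,\ j\in\Z,\ T_m\leq j\leq\lceil t\rceil\big\}. \]
These regions are nested. Let $(t,y)\in\U_k$, put $H:=tM+yA$, and let $X'$ be an $H$-model. By Lemma \ref{lem:ideals}(i) and \eqref{eq:infty},
\begin{align*}
k\,\sigma_v(D+H)&\geq k\,\sigma_v(D+\lceil t\rceil M+yA)\geq v(\J_k),\\
k\,\sigma_v(D+\tfrac12H)&\leq k\,\sigma_v(t/2)\leq v(\J_k)+\ld_W(v).
\end{align*}
From $\mu_{X'}\geq0$ and from \eqref{eq:support} for $\lambda=1$ and $\lambda=\frac12$, we get
\begin{equation}\label{eq:sandwich}
\sigma_v(D+H)\leq\varphi_{X'}(v)\leq2\sigma_v(D+\tfrac12H)-\sigma_v(D+H).
\end{equation}
Therefore $v(\J_k)\leq k\varphi_{X'}(v)\leq v(\J_k)+2\ld_W(v)$. Together with \eqref{eq:infty} this gives
\[ |\varphi_{X'}(v)-\varphi(v)|\leq\frac2k\ld_W(v), \]
which proves (a).

Let $k$ be as in Proposition \ref{prop:stable}, and let $t>2T_k$. For all small $y>0$, the proposition and \eqref{eq:sandwich} give $\sigma_v(D+tM+yA)\leq\varphi(v)$. Letting $y\to0$ we find $\sigma_v(t)\leq\varphi(v)$, and hence $\sigma_v(t)=\varphi(v)$. By Remark \ref{rem:exist} there is a $\U_k$-model $X'$ obtained by a partial $D$-MMP. For this model, $\sigma_v(t)=\varphi_{X'}(v)=v(N)$ for all $v\in\V$. We conclude by Lemma \ref{lem:ZD}, with $t_0:=2T_k+1$.
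\end{proof}

As an application we obtain a gap theorem for curves of small $M$-degree.

\begin{cor}
In the setting of Theorem \ref{A}, there are a proper closed subset $Z\subset X$ and a number $t_0$ such that
\[ -(K_X+B)\cdot\Gamma\leq t_0\,M\cdot\Gamma \]
for every irreducible curve $\Gamma\not\subseteq Z$. In particular, a sequence of $(K_X+B)$-negative irreducible curves $\Gamma_i$ with $M\cdot\Gamma_i\to0$ is never Zariski dense.
\end{cor}

\begin{proof}
Take $Z:=p(\Supp N)$ and intersect $p^*(K_X+B+t_0M)$ with a curve on $Y$ that dominates $\Gamma$. For the second claim, note that the numbers $-(K_X+B)\cdot\Gamma_i$ are bounded away from $0$, because $K_X+B$ is $\Q$-Cartier.
\end{proof}

\section{Proofs of Theorem \ref{B} and Corollary \ref{C}}

\begin{thm}\label{thm:generic}
The set $\T$ is countable, bounded, and closed in $(\tau,\infty)$. For every connected component $I$ of $(\tau,\infty)\setminus\T$ there is a partial $D$-MMP $X\dashrightarrow X_I$ such that:
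\begin{enumerate}[\normalfont(i)]
\item every $\sigma_v$ is affine on $I$, with constant term $\varphi_{X_I}(v)$;
\item for $t\in I$ and any infinite $(D+tM)$-MMP with scaling of an ample divisor, the models $X_i$ have bounded Cartier index of $K_{X_i}+B_i$, and for $i\gg0$ we have $\varphi_{X_i}=\varphi_{X_I}$ and $X_i\dashrightarrow X_{i+1}$ is a $(K_{X_i}+B_i)$-flop.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:compact} there are only countably many distinct functions $\sigma_v$. Each is convex, so $\T$ is countable. It is bounded by Theorem \ref{thm:large}.

Fix $t\in(\tau,\infty)\setminus\T$. Every $h\in\mathcal H$ is differentiable at $t$. We apply Proposition \ref{prop:stable} to
\[ \varphi(v):=\sigma_v(t)-t\,\sigma_v'(t), \qquad \U_k:=\big\{(t',y)\ \big|\ |t'-t|<(t-\tau)/k,\ 0<y<1/k\big\}. \]
Let $v_i\in\V_C$. Let $X_i$ be an $H_i$-model, where $H_i=t_iM+y_iA$ with $t_i\to t$ and $0<y_i\to0$. Pass to a subsequence with limit $h\in\mathcal H$ as in Lemma \ref{lem:compact}. We claim that both $\varphi(v_i)$ and $\varphi_{X_i}(v_i)$ converge to $h(t)-th'(t)$. This claim implies (b), because $\mathcal H$ is countable, and it implies (a) by contradiction.

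The convex functions $\sigma_{v_i}$ converge pointwise to $h$, which is differentiable at $t$. Hence $\sigma_{v_i}'(t)\to h'(t)$, which proves the claim for $\varphi(v_i)$. For small $\delta>0$ and $i\gg0$, inequality \eqref{eq:support} gives
\[ \frac{\sigma_{v_i}(D+H_i)-\sigma_{v_i}(D+(1+\delta)H_i)}{\delta}\leq\mu_{X_i}(v_i)\leq\frac{\sigma_{v_i}(D+(1-\delta)H_i)-\sigma_{v_i}(D+H_i)}{\delta}. \]
By \eqref{eq:conv}, the outer terms converge to
\[ \frac{h(t)-h(t+\delta t)}{\delta} \quad\text{and}\quad \frac{h(t-\delta t)-h(t)}{\delta}. \]
Letting $\delta\to0$ yields $\mu_{X_i}(v_i)\to-th'(t)$. Since $\varphi_{X_i}(v_i)=\sigma_{v_i}(D+H_i)+\mu_{X_i}(v_i)$, the claim follows.

By Proposition \ref{prop:stable}, all the functions $\sigma_v$ are affine on one neighborhood of $t$. So $\T$ is closed, and every $\sigma_v$ is affine on the whole component $I$ containing $t$. Its constant term is $\varphi(v)=\varphi_{X'}(v)$ for any $\U_k$-model $X'$ with $k\gg0$. By Remark \ref{rem:exist} we may take for $X_I$ such a model obtained by a partial $D$-MMP. This proves (i).

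For (ii), note that $\T$ and $\varphi$ do not depend on the ample divisor $A$. We may thus assume that the given MMP is with scaling of $A$. Let $y_i>0$ be its nef thresholds. Since the MMP is infinite, we have $y_i\to0$ by \cite[Corollary 1.4.2]{BCHM10}. The variety $X_i$ is a $(tM+y_iA)$-model, so it is a $\U_k$-model for $i\gg0$. By Proposition \ref{prop:stable}, for $i\gg0$ the divisor $r(K_{X_i}+B_i)$ is Cartier and $\varphi_{X_i}=\varphi$. The steps are therefore eventually crepant, and only finitely many of them are divisorial.
\end{proof}

\begin{cor}\label{cor:finite}
Let $t\geq\tau$. If $\T\cap(t,\infty)$ is finite, then $D+tM$ admits birationally a Nakayama-Zariski decomposition with nef positive part. If every $D$-MMP starting from $X$ has at most $\ell$ steps, then $\T$ has at most $\ell$ elements.
\end{cor}

\begin{proof}
Let $t_1>\dots>t_k$ be the points of $\T\cap(t,\infty)$. Let $\varphi_0,\dots,\varphi_k$ be the functions $\varphi_{X_I}$ for the resulting intervals, ordered from right to left. By Theorem \ref{thm:large}, $\sigma_v$ is constant on the unbounded interval. It is continuous on $(\tau,\infty)$, and also at $\tau$, being non-increasing and lower semicontinuous. Theorem \ref{thm:generic}(i) therefore gives
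\[ \sigma_v(t)=\varphi_0(v)+\sum_{j=1}^k\Big(1-\frac t{t_j}\Big)\big(\varphi_j(v)-\varphi_{j-1}(v)\big). \]
The right-hand side is the order along $v$ of a fixed $\R$-divisor on a common resolution of $X$ and the $k+1$ models. Now apply Lemma \ref{lem:ZD}.

For the second claim, suppose that $\T$ has at least $k$ elements. As $\T$ is countable, we can choose $s_0>\dots>s_k$ in distinct components of its complement. The corresponding functions $\varphi_{X_I}$ are pairwise distinct. Indeed, the constant term of the tangent line of a convex function on $\R_{>0}$ is monotone, and it changes strictly across a point of non-differentiability.

Set $H:=s_kM+yA$. For small $y>0$, each divisor $(s_j/s_k)H$ lies in the region provided by Proposition \ref{prop:stable} at $s_j$. The $D$-MMP of Remark \ref{rem:exist} then passes through $k+1$ pairwise non-crepant models. Hence $k\leq\ell$.
\end{proof}

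\begin{rem}
Let $(X,B+M)$ be any projective klt generalized pair with rational boundary. Take a log resolution on which the nef part descends, and give the exceptional divisors rational coefficients close to $1$. This adds an effective exceptional divisor to the pullback of $K_X+B+M$, which does not affect the existence of a Zariski decomposition. Thus the general problem is the case $t=1$ of our setting.
\end{rem}

\section{A log canonical example}

We use the rigid Calabi-Yau threefold of \cite{Bea83}, together with the projective bundle construction of Cutkosky \cite{Cut86} and Nakayama \cite[Chapter IV]{Nak04}.

Let $E$ be the elliptic curve with an automorphism of order $3$ fixing the origin. Set $F:=E\times E$ and $T:=F\times E$, and let $\boldsymbol\mu_3$ act diagonally on $T$. Let $b\colon\widetilde T\to T$ be the blow-up of the $27$ fixed points, and let $g\colon\widetilde T\to V$ be the quotient. Then $V$ is smooth and $K_V\equiv0$.

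The strict transform $\widetilde F$ of $F\times\{0\}$ is the blow-up of $F$ at its nine fixed points. Its image $S\subset V$ is a smooth surface, and
\[ g^*S=\widetilde F=b^*(F\times\{0\})-\mathcal G, \]
where $\mathcal G$ is the sum of the nine exceptional divisors that meet $\widetilde F$.

Since $F$ has Picard number $4$, the semipositive form $\sqrt{-1}\,\vartheta\wedge\bar\vartheta$ with $\vartheta=dz_2-\sqrt2\,dz_1$ represents a nonzero nef $\R$-divisor $P$ on $F$. Fix an ample divisor $H_F$ on $F$. The group acts trivially on $H^{1,1}(T)$. So the pullbacks of $P$ and $H_F$ to $\widetilde T$ are numerically $g^*M_0$ and $g^*H_0$ for nef divisors $M_0$ and $H_0$ on $V$. Choose an ample Cartier divisor $H$ on $V$ such that $H-H_0$ is nef. Fix $t>0$ and set
\[ \rho(y):=\sigma_S(S+tM_0+yH), \qquad y\geq0. \]

\begin{lem}\label{lem:sqrt}
We have $\lim_{y\to0}\rho(y)=\rho(0)=1$. There is a constant $c>0$ such that $\rho(y)\leq1-c\sqrt y$ for all small $y>0$.
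\end{lem}

\begin{proof}
Clearly $\rho(y)\leq\rho(0)\leq1$. For coprime integers $i,j$, the elliptic curve $\{(iz,jz)\mid z\in E\}\subset F$ has $P$-degree proportional to $(j-\sqrt2\,i)^2$. Given $\delta>0$, we can therefore choose two distinct such curves $C_1,C_2$ with $tP\cdot(C_1+C_2)<\delta$.

Let $e$ be the exceptional curve over the origin, and let $\alpha$ be the pullback of $C_1+C_2$ to $\widetilde F$ minus $e$. On the blow-up of the origin alone, this class is the sum of $e$ and the strict transforms of $C_1$ and $C_2$. Its degrees on these curves are $1$, $C_1\cdot C_2-1$ and $C_1\cdot C_2-1$. So $\alpha$ is nef. Note also that $\widetilde F|_{\widetilde F}\cdot\alpha=-1$.

Suppose that an effective divisor $\Gamma\equiv S+tM_0+yH$ has multiplicity $m$ along $S$. Intersecting $g^*(\Gamma-mS)|_{\widetilde F}$ with $\alpha$ gives
\[ m\geq1-\delta-y\,(g^*H\cdot\alpha). \]
This proves the first claim.

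For the second claim, set $x:=c\sqrt y\leq1$, where $c>0$ satisfies $9c^2<2t\,P\cdot H_F$. On $\widetilde F$, take the pullback of $tP+yH_F$ minus $x$ times the sum of the nine exceptional curves. This class has positive square and positive degree on $H_F$, so it is big. Hence there is an effective divisor $\Gamma_0\equiv tP+yH_F$ on $F$ with multiplicity at least $x$ at the nine points. For general $z\in E$, the divisor
\[ \big(b^*(\Gamma_0\times E)-x\mathcal G\big)+x\,b^*(F\times\{z\})+(1-x)\widetilde F \]
is effective and numerically equivalent to $g^*(S+tM_0+yH_0)$. Its multiplicity along $\widetilde F$ is $1-x$. Applying $\frac13g_*$ gives $\rho(y)\leq1-x$.
\end{proof}

Let $\pi\colon X:=\mathbb P_V(\OO\oplus\OO(H))\to V$, and let $\xi$ be the tautological divisor, which is nef and big. Denote by $\Sigma_0\sim\xi-\pi^*H$ and $\Sigma_\infty\sim\xi$ the two disjoint sections, and by $x_0$ and $x_\infty$ their equations. Set
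\[ B:=\Sigma_0+\Sigma_\infty+\pi^*S, \qquad M:=\pi^*M_0+\xi. \]
Then $(X,B)$ is log smooth, $B$ is reduced, $M$ is nef, and $K_X+B\equiv\pi^*S$.

\begin{thm}\label{thm:lc}
For every $t>0$, the divisor $G:=K_X+B+tM$ is big and does not admit birationally a Nakayama-Zariski decomposition with nef positive part.
\end{thm}

\begin{proof}
We have $G\equiv\pi^*(S+tM_0)+t\xi$, which is big. For a positive integer $s$, let $v_s$ be the monomial valuation at the generic point of $\pi^*S\cap\Sigma_0$ with $v_s(\pi^*S)=1$ and $v_s(\Sigma_0)=s$. We claim that
\begin{equation}\label{eq:limit}
\sigma_{v_s}(G)<1 \ \text{ for all } s, \qquad \lim_{s\to\infty}\sigma_{v_s}(G)=1.
\end{equation}

For $0<y\leq t$ we have $G\equiv\pi^*(S+tM_0+yH)+y\Sigma_0+(t-y)\Sigma_\infty$. Hence $\sigma_{v_s}(G)\leq\rho(y)+sy$, and this is less than $1$ for small $y$ by Lemma \ref{lem:sqrt}.

For the limit, fix $y_0>0$ and a rational number $t'\geq t$. Choose a $\Q$-divisor $L$ on $V$ such that $L-(S+tM_0)$ and $S+tM_0+y_0H-L$ are both ample. For sufficiently divisible $k$, a section of $k(\pi^*L+t'\xi)$ has the form
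\[ \sum_j u_j\,x_0^jx_\infty^{kt'-j}, \qquad u_j\in H^0(V,kL+jH). \]
Its value under $v_s$ is $\min_j(\ord_Su_j+sj)$. If $j\leq ky_0$, then $\ord_Su_j\geq k\rho(2y_0)$. Therefore
\[ \sigma_{v_s}(G)\geq\sigma_{v_s}(\pi^*L+t'\xi)\geq\min\{\rho(2y_0),\,sy_0\}. \]
Letting first $s\to\infty$ and then $y_0\to0$ proves \eqref{eq:limit}.

Suppose that $G$ had such a decomposition. By Lemma \ref{lem:ZD} we would have $\sigma_{v_s}(G)=v_s(N)$ for an $\R$-divisor $N$ on some resolution of $X$. Every Cartier divisor on that resolution is a difference of two divisors defined by fractional ideals on $X$. For a fractional ideal $\mathfrak a$, the function $s\mapsto v_s(\mathfrak a)$ is the minimum of finitely many affine functions. So $v_s(N)$ would be affine for $s\gg0$, contradicting \eqref{eq:limit}.
\end{proof}

Here $K_X+B+tM$ is numerically the sum of an effective and a nef divisor, so it has a weak Zariski decomposition. A minimal model in the sense of Birkar-Shokurov would give a Zariski decomposition. Thus the NQC hypotheses cannot be dropped from the passage from weak Zariski decompositions to minimal models in \cite[Theorem D]{TX24}, even for log smooth pairs of general type.

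\begin{rem}\label{rem:noMM}
Lemma \ref{lem:sqrt} also explains the form of Theorems \ref{A} and \ref{B}. Consider the klt pair $(V,\frac12S)$ and the nef divisor $M_0$. For small $y\geq0$ we have
\[ \sigma_S\big(K_V+\tfrac12S+tM_0+yH\big)=\rho(y)-\tfrac12. \]
If $(V,\frac12S+tM_0)$ had a minimal model, then Lemma \ref{lem:support} would bound this function from below by $\frac12-c'y$ for some constant $c'$. This is impossible. So the Zariski decomposition in Theorem \ref{A} need not come from a minimal model, and infinite sequences as in Theorem \ref{B}(ii) do occur.
\end{rem}

\end{document}
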